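\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A Geometric Law for the Support of the Capacity-Achieving Distribution of the Power-Constrained Poisson Noise Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work studies the Poisson noise channel with an average-power constraint $\sfP$ and an arbitrary dark current. Its capacity-achieving input is known to have countably many mass points. We determine their asymptotic locations and probabilities. For every $\sfP>0$, the $n$th point is $\kappa r^n+O(r^{n/2})$, where $r>1$ solves $r\log r/(r-1)=1+C'(\sfP)$ and $C$ is the capacity. Two consequences follow. First, the best constellation with $N$ points misses the capacity by $\exp(-C'(\sfP)\kappa r^N+O(r^{N/2}))$, a doubly exponential rate. Second, if an amplitude constraint $\sfA$ is added, the optimal input has $\lceil\log_r(\sfA/\kappa)+O(\sfA^{-1/2})\rceil$ mass points, against order $\sfA^{2/3}$ under the amplitude constraint alone. Outside short transition windows, this input is locally constant in $\sfA$ and does not use the peak amplitude.
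\end{abstract}

\section{Introduction}\label{sec:intro}
The input of the discrete-time Poisson channel is an intensity $x\ge0$, and its output is a photon count with law
\begin{equation}
P_{Y|X}(y|x)=\frac{(x+\lambda)^y}{y!}\,\e^{-(x+\lambda)},\qquad y\in\mathbb N_0 .
\end{equation}
Here $\lambda\ge0$ is the dark current and $0^0=1$. With average power $\sfP>0$ and amplitude $0<\sfA\le\infty$, the capacity is
\begin{equation}\label{eq:cap}
C(\sfA,\sfP)=\max_{X:\ 0\le X\le\sfA,\ \E[X]\le\sfP}I(X;Y),\qquad C(\sfP)=C(\infty,\sfP).
\end{equation}
The maximizer is discrete. We ask how many points it has, where they lie and how likely they are, when $\sfP$ is fixed and $\sfA$ is large or infinite.

\subsection{Contributions and Paper Outline}
The rest of Section~\ref{sec:intro} covers earlier work, notation and tools. Section~\ref{sec:main} states the results, which hold for every $\sfP$ and $\lambda$: a geometric law for the mass points; the asymptotics of their probabilities and of their detection errors; the exact exponent of the capacity loss of $N$-point constellations; and the number of mass points under an additional large amplitude constraint. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} lists open problems.

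\subsection{Prior Work}
The photon-counting channel with a constraint on the mean photon number goes back to Gordon \cite{gordon}. Its optimal inputs were first examined in \cite{mceliece}. Shamai \cite{shamai} adapted the analyticity method of Smith \cite{smith} to prove that the support is finite when $\sfA<\infty$, and he conjectured that it remains discrete when $\sfA=\infty$. Cao, Hranilovic and Chen \cite{cao} showed that $0$ is always a mass point and that finitely many points do not suffice when $\sfA=\infty$. Cheraghchi and Ribeiro \cite{cr} proved Shamai's conjecture. These results do not say how fast the mass points grow.

The quantitative theory has concentrated on the amplitude constraint alone. Dytso, Barletta and Shamai \cite{dbs}, whose paper is our starting point, placed the support size between orders $\sqrt\sfA$ and $\sfA\log^2\sfA$, using the zero-counting method of \cite{dyps}. They also bounded the probabilities, the locations and the symbol error probability. The upper bound was reduced to order $\sfA$ in \cite{bds}. Recently, Fan, Zou, Gao, Chen and Wang \cite{fanP} proved that the support size is asymptotic to an explicit multiple of $\sfA^{2/3}$. This is the Poisson form of the scaling law predicted by Abbott and Machta \cite{am}; see \cite{fanG} for the Gaussian channel.

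These counting results do not cover an active power constraint. For fixed $\sfP$, we know of no earlier determination of the growth of the mass points, or of the order of the support size as $\sfA\to\infty$. The question of how fast $N$-point inputs approach capacity was studied by Wu and Verd\'u \cite{wv} for the Gaussian channel, where the loss is exponential in $N$.

\subsection{Notation}
Logarithms are natural and $a^+=\max\{a,0\}$. We write $\sfD$ for relative entropy, $\psi$ for the digamma function, and $\mathcal P(t)$ for the Poisson law with mean $t$. Under $\E_t$ and $\Prob_t$, the variable $Y$ has law $\mathcal P(t)$. Zeros are counted with multiplicity. The letters $c$ and $K$ denote positive constants that may change from line to line. They may depend on $\sfP$, $\lambda$ and auxiliary parameters that have been fixed, but not on $\sfA$ or on running indices.

\subsection{Overview of the Key Tools}

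\paragraph{A One-Sided Oscillation Lemma}
The oscillation theorem \cite{karlin} used in \cite{dbs} bounds a number of zeros. We use the same mechanism, Rolle's theorem, to bound a function to the right of its zeros.

\begin{lemma}\label{lem:rolle}
Let $\phi$ be smooth on an open interval $J$, with at least $k$ zeros in $J\cap(-\infty,s_0]$. Let $a_1,\dots,a_k\in\mathbb R$. Let $\Phi(s)=\int\e^{sx}\sigma(\dd x)$ be finite on $J$, where $\sigma$ is a nonnegative measure on $[\max_i a_i,\infty)$. If $\prod_{i=1}^k(\partial_s-a_i)(\phi-\Phi)\le0$ on $J$, then $\phi\le\Phi$ on $J\cap[s_0,\infty)$.
\end{lemma}
\begin{proof}
We use induction, the case $k=0$ being trivial. Choose $k$ of the zeros and let $s_1\le s_0$ be the largest. By Rolle's theorem, $(\partial_s-a_1)\phi$ has $k-1$ zeros not exceeding $s_1$. Also, $(\partial_s-a_1)\Phi$ has the same form as $\Phi$. Hence $(\partial_s-a_1)(\phi-\Phi)\le0$ for $s\ge s_1$. So $\e^{-a_1s}(\phi-\Phi)$ is nonincreasing there, and it is nonpositive at $s_1$.
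\end{proof}

\paragraph{The Digamma Distribution}
Output laws proportional to $q^y\e^{y\psi(y)-y}/y!$ were introduced in \cite{cheraghchi}, and were used in \cite{cr} to bound $C(\sfP)$. We compare the optimal output with such a law. A comparison with an explicit reference output is also central to \cite{fanP}. We need the fact that the reference is itself a Poisson mixture.

\begin{lemma}\label{lem:W}
There is a random variable $W>0$ with $\E[W^z]=\exp(z\psi(z+1)-z)$ for $\re z\ge0$. It has a density, and $f_W(t)\sim\sqrt{\e/(2\pi)}\,t^{-1/2}\e^{-t}$ as $t\to\infty$. Moreover, for $t>0$,
\begin{equation}\label{eq:S}
\E_t[Y\psi(Y+1)]=t\log t+1-\e^{-t}S(t),\qquad S(t)=\int_0^\infty\frac{v\e^{-v}}{t+v}\,\dd v .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:W}.
\end{proof}

\paragraph{Functions of Exponential Type}
The main difficulty is to exclude a densely packed support whose output is exponentially close to the digamma distribution. For this we use Jensen's formula and three classical facts \cite{titchmarsh}.
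\begin{itemize}
\item \emph{Pringsheim:} a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ is singular at $R$.
\item \emph{Phragm\'en--Lindel\"of:} suppose a function is analytic and of exponential type in a sector of angle less than $\pi$, and continuous on its closure. If it is bounded on the two sides, then it is bounded.
\item \emph{Carleman:} suppose a nonzero function is analytic on $\re z\ge0$ and is $O(\e^{\epsilon|z|})$ for every $\epsilon>0$. Then its positive zeros satisfy $\sum_{1\le z_j\le R}1/z_j=o(\log R)$.
\end{itemize}

\section{Main Results}\label{sec:main}
Let $X^\star$ be the optimal input for $\sfA=\infty$, with mass points $0=x_0<x_1<\cdots$ and probabilities $p_n$. Let $X^\star_\sfA$ be the optimal input for finite $\sfA$. Let $C_N(\sfP)$ be the supremum of $I(X;Y)$ over inputs $X\ge0$ that take at most $N$ values and satisfy $\E[X]\le\sfP$.

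\begin{theorem}\label{thm:main}
Fix $\lambda\ge0$ and $\sfP>0$. The derivative $\gamma=C'(\sfP)$ exists and is positive. Let $r>1$ be the unique solution of
\begin{equation}\label{eq:r}
\frac{r\log r}{r-1}=1+\gamma .
\end{equation}
There are constants $\kappa,K>0$ for which the following statements hold.
\begin{itemize}
\item \emph{Locations of the Mass Points:} As $n\to\infty$,
\begin{equation}\label{eq:loc}
x_n=\kappa r^n+O(r^{n/2}).
\end{equation}
\item \emph{Probabilities:} Let $\zeta$ be the standard normal quantile of level $\gamma/\log r$, and put $\alpha=\gamma\zeta+(2\pi)^{-1/2}\e^{-\zeta^2/2}\log r$. Then
\begin{equation}\label{eq:prob}
p_n=\exp\bigl(-\gamma x_n-(\alpha+o(1))\sqrt{x_n}\bigr).
\end{equation}
\item \emph{Symbol Errors:} The maximum a posteriori estimate $\hat X$ of $X^\star$ satisfies
\begin{equation}\label{eq:map}
\Prob[\hat X=x_{n-1}\mid X^\star=x_n]\to\frac{\gamma}{\log r},\qquad
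\Prob[\hat X=x_n\mid X^\star=x_n]\to1-\frac{\gamma}{\log r}.
\end{equation}
\item \emph{Finite Constellations:} As $N\to\infty$,
\begin{equation}\label{eq:CN}
C(\sfP)-C_N(\sfP)=\exp\bigl(-\gamma\kappa r^N+O(r^{N/2})\bigr).
\end{equation}
\item \emph{Size of the Support under Both Constraints:} As $\sfA\to\infty$,
\begin{equation}\label{eq:count}
|\supp(P_{X^\star_\sfA})|=\left\lceil\frac{\log(\sfA/\kappa)}{\log r}+O(\sfA^{-1/2})\right\rceil .
\end{equation}
The mass point of $X^\star_\sfA$ with index $n$ is $x_n+O(r^{n/2})$, uniformly in $n$ and in large $\sfA$.
\item \emph{Plateaus:} For all large $N$, the law of $X^\star_\sfA$ is the same for every $\sfA$ in the range
\begin{equation}\label{eq:plateau}
x_{N-1}+K\sqrt{x_{N-1}}\le\sfA\le x_N-K\sqrt{x_N}.
\end{equation}
It has exactly $N$ mass points, and $\sfA$ is not one of them.
\end{itemize}
\end{theorem}

\subsection{On the Ratio $r$}
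Equation \eqref{eq:r} says that $r$ is the second zero of the strictly concave function
\begin{equation}\label{eq:Psi}
\Psi(\rho)=\int_1^\rho(\gamma-\log s)\,\dd s=(1+\gamma)(\rho-1)-\rho\log\rho .
\end{equation}
In particular, $r>\e^\gamma$. The informal reason for the equation is as follows. Above a large, isolated mass point $x$, the receiver attributes every count to $x$. Sending $\rho x$ instead gains about $x(\rho\log\rho-\rho+1)$ nats, and it costs $\gamma x(\rho-1)$ nats in power. The next mass point appears where the gain catches up with the cost.

For example, $r=2$ when $\gamma=2\log2-1$. At high power, $C(\sfP)=\frac12\log\sfP+o(1)$ \cite{lm}. Concavity then gives $\gamma\sim1/(2\sfP)$, so the coefficient $1/\log r$ in \eqref{eq:count} is asymptotic to $\sfP$. The theorem itself is for fixed $\sfP$. Its proof gives neither the value of $\kappa$ nor explicit error constants.

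\subsection{On the Role of the Amplitude Constraint}
By \eqref{eq:count}, any fixed power constraint reduces the support size from order $\sfA^{2/3}$ to order $\log\sfA$. Without a power constraint, $\sfA$ is always a mass point \cite{cao}, and its probability drives the upper bound of \cite{dbs}. With one, \eqref{eq:plateau} shows that $C(\sfA,\sfP)$ is eventually a staircase in $\sfA$. It can rise only in windows of width $O(r^{n/2})$ around the points $\kappa r^n$.

\subsection{On Finite Constellations and Symbol Errors}
By \eqref{eq:CN}, the smallest constellation within $\epsilon$ of capacity has $\log\log(1/\epsilon)/\log r+O(1)$ points. The proof shows that the first $N$ points of $X^\star$ already attain the exponent in \eqref{eq:CN}.

The limit in \eqref{eq:map} equals $r/(r-1)-1/\log r$, which lies in $(\frac12,1)$. Thus a large symbol is decoded as its predecessor more often than not, although the number of noise standard deviations between the two tends to infinity.

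\section{Proof of the Main Result}\label{sec:proofs}
For now let $0<\sfA\le\infty$ be arbitrary, and put $\sfB=\sfA+\lambda$. We write $t_0<t_1<\cdots$ for the mass points of the optimal input shifted by $\lambda$, $p_n$ for their probabilities, and $P_{Y^\star}$ for the output law. We rely on the following known facts \cite{shamai,cao,cr}.

\begin{lemma}\label{lem:kkt}
The maximum in \eqref{eq:cap} is attained, and $t_0=\lambda$. The support is finite if $\sfA<\infty$, and it is a sequence tending to infinity if $\sfA=\infty$. There is $\gamma\ge0$ such that the slack
\begin{equation}\label{eq:F}
F(t)=C(\sfA,\sfP)+\gamma(t-\lambda-\sfP)-\sfD(\mathcal P(t)\|P_{Y^\star})
\end{equation}
is nonnegative on $[\lambda,\sfB]$ and vanishes at every $t_n$.
\end{lemma}

Averaging \eqref{eq:F} shows that every input $X\in[0,\sfA]$ with finite mean satisfies
\begin{equation}\label{eq:dual}
C(\sfA,\sfP)-I(X;Y)=\gamma(\sfP-\E[X])+\E[F(X+\lambda)]+\sfD(P_Y\|P_{Y^\star}).
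\end{equation}
So the optimal output is unique. The optimal input is unique too, because the generating function of $Y$ determines the Laplace transform of $X$.

Let $\sfA=\infty$. Then $\gamma>0$, since $I(X;Y)$ is unbounded over inputs with finite mean. Hence $\E[X^\star]=\sfP$. If $\gamma'$ is any supergradient of the concave function $C$ at $\sfP$, then $X^\star$ maximizes $I(X;Y)-\gamma'\E[X]$. Varying its mass at $0$ gives $\gamma'\sfP=C(\sfP)-\sfD(\mathcal P(\lambda)\|P_{Y^\star})=\gamma\sfP$. Therefore $C'(\sfP)$ exists and equals $\gamma$.

For general $\sfA$, put $c_0=C(\sfA,\sfP)-\gamma(\lambda+\sfP)$ and
\[
M(y)=y!\,P_{Y^\star}(y)=\sum_np_n\e^{-t_n}t_n^y,\qquad m(y)=\frac{M(y+1)}{M(y)},\qquad G(t)=\E_t[\log m(Y)].
\]
The ratio $m(y)$ is the conditional mean of the intensity given the count $y$. It is nondecreasing by the Cauchy--Schwarz inequality, and hence so is $G$. Also,
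\begin{equation}\label{eq:crude}
M(0)m(0)^y\le M(y)\le y!.
\end{equation}
This justifies the rule $\frac{\dd}{\dd t}\E_t[h(Y)]=\E_t[h(Y+1)-h(Y)]$ for the sequences used below. As in \cite{dbs}, we obtain for $t>0$
\begin{align}
F(t)&=c_0+(1+\gamma)t-t\log t+\E_t[\log M(Y)],\label{eq:F0}\\
F'(t)&=G(t)-\log t+\gamma,\label{eq:F1}\\
F''(t)&=\E_t[\log m(Y+1)-\log m(Y)]-1/t.\label{eq:F2}
\end{align}
In Sections~\ref{sec:mean} and \ref{sec:prop} we assume that $\gamma,m(0)\in[1/K_0,K_0]$ and $|c_0|\le K_0$ for some $K_0$. The constants there depend on the optimal input only through $K_0$. For $\sfA=\infty$ such a $K_0$ exists. Section~\ref{sec:peak} shows that one $K_0$ serves for all large $\sfA$.

\subsection{Bounds on the Conditional Mean}\label{sec:mean}
\begin{lemma}\label{lem:mean}
For $y\in\mathbb N_0$, $t\in[\lambda+1,\sfB]$ and every event $\mathcal E$,
\begin{gather}
|F'(t)|\le K,\qquad c\min\{y+1,\sfB\}\le m(y)\le K(y+1),\label{eq:apriori}\\
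\E_t\bigl[|\log(m(Y)/t)|\,\mathbf 1_{\mathcal E}\bigr]\le K\,\Prob_t[\mathcal E]^{1/2}.\label{eq:L2}
\end{gather}
\end{lemma}
\begin{proof}
We have $F(t)\ge0$, and $F(s)\le c_0+\gamma s$ for all $s>0$. Since $G$ is nondecreasing,
\[
t(F'(t)-\log2)\le F(2t)-F(t)\le Kt,\qquad \tfrac t2(F'(t)+\log2)\ge F(t)-F(t/2)\ge-Kt .
\]
So $|F'(t)|\le K$ and $|G(t)-\log t|\le K$.

Given $y$, take $t=2y+\lambda+8$. If $t>\sfB$, then $m(y)\le\sfB<t$. Otherwise $\Prob_t[Y<y]\le4/t$ gives $(1-4/t)\log(m(y)/m(0))\le\log t+K$. In both cases $m(y)\le K(y+1)$. For $2\lambda+2\le y\le\sfB$, take $t=y/2$ to get
\[
\log t-K\le G(t)\le\log m(y)+\E_t\bigl[\log(m(Y)/m(0))\mathbf 1_{Y>y}\bigr]\le\log m(y)+K .
\]
Monotonicity extends this lower bound to the other values of $y$. Finally, \eqref{eq:apriori} gives
\[
\log^2\frac{m(Y)}t\le K+2\log^2\frac{Y+1}t\le K+2\Bigl(\frac{Y+1}t+\frac t{Y+1}\Bigr).
\]
The right side has bounded mean, so \eqref{eq:L2} follows by Cauchy--Schwarz.
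\end{proof}

When $\sfA=\infty$, the lemma implies $P_{Y^\star}(y)\ge\e^{-K(y+1)}$. It also implies, for fixed $\epsilon\in(0,1)$ and $t\to\infty$,
\begin{equation}\label{eq:sandwich}
\log m(\lceil(1-\epsilon)t\rceil)-o(1)\le G(t)\le\log m(\lfloor(1+\epsilon)t\rfloor)+o(1).
\end{equation}

For $n\ge2$, split the sum defining $M$ as $M_{<n}+M_{\ge n}$ according to the index, and put
\[
\rho_n=\frac{t_n}{t_{n-1}},\qquad\Lambda_n(y)=\frac{M_{\ge n}(y)}{M_{<n}(y)},\qquad y_n=\min\{y:\Lambda_n(y)\ge1\}.
\]
The posterior odds $\Lambda_n$ satisfy $\Lambda_n(y+1)\ge\rho_n\Lambda_n(y)$. Moreover,
\[
\frac{t_n}{1+1/\Lambda_n(y)}\le m(y)\le t_{n-1}\bigl(1+\Lambda_n(y+1)\bigr).
\]
Consequently, $m$ crosses the gap $(t_{n-1},t_n)$ near the threshold $y_n$:
\begin{align}
\log m(y)&\ge\log t_n-\rho_n^{\,y_n-y},&&y\ge y_n,\label{eq:up}\\
\log m(y)&\le\log t_{n-1}+\rho_n^{\,y+2-y_n},&&y\le y_n-2.\label{eq:down}
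\end{align}
Use these at $y_n$ and, if $y_n\ge2$, at $y_n-2$. With \eqref{eq:apriori} they give
\begin{equation}\label{eq:ratio}
t_n\le K\min\{y_n+1,\sfB\}\le K(t_{n-1}+1).
\end{equation}
Let $t_n^+=t_{n+1}$ if this point exists, and $t_n^+=\sfB$ otherwise. In the second case $m\le t_n$, so $\sfB\le Kt_n$ by \eqref{eq:apriori}. Thus $t_{n-1}$, $t_n$ and $t_n^+$ are within constant factors of each other when $t_n$ is large.

\subsection{Propagation of a Wide Gap}\label{sec:prop}
\begin{lemma}\label{lem:prop}
Fix $\eta>0$, and define $r$ and $\Psi$ from the multiplier $\gamma$ by \eqref{eq:r} and \eqref{eq:Psi}. There are constants $t_*$ and $K$ such that, if $n\ge2$, $t_*\le t_n<\sfB$ and $\rho_n\ge\e^{\gamma+\eta}$, then
\begin{gather}
|y_n-t_n|\le K\sqrt{t_n},\label{eq:thr}\\
|F(t)-t_n\Psi(t/t_n)|\le K\sqrt{t_n},\qquad t_n\le t\le t_n^+.\label{eq:profile}
\end{gather}
Moreover, $|t_{n+1}-rt_n|\le K\sqrt{t_n}$ if $t_{n+1}$ exists, and $\sfB\le rt_n+K\sqrt{t_n}$ otherwise.
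\end{lemma}
\begin{proof}
\emph{Step 1: the threshold.} Suppose that $t_j$ is large and $\rho_j\ge\e^{\gamma/2}$. Combine \eqref{eq:up}, \eqref{eq:down} and \eqref{eq:L2}, and sum the geometric errors using $\max_y\Prob_t[Y=y]\le Kt^{-1/2}$. For $t_{j-1}\le t\le t_j^+$, this gives
\begin{align}
G(t)&\ge\log t_j-K\,\Prob_t[Y<y_j]^{1/2}-Kt^{-1/2},\label{eq:GL}\\
G(t)&\le\log t_{j-1}+K\,\Prob_t[Y>y_j-2]^{1/2}+Kt^{-1/2}.\label{eq:GU}
\end{align}
We have $F'(t_j)\le0$, even if $t_j=\sfB$, so $G(t_j)\le\log t_j-\gamma$. Then \eqref{eq:GL} gives $\Prob_{t_j}[Y<y_j]\ge c$. By Chebyshev's inequality,
\begin{equation}\label{eq:ylow}
y_j\ge t_j-K\sqrt{t_j}.
\end{equation}
For $j=n$ we have $F'(t_n)=0$, so $G(t_n)\ge\log t_{n-1}+\eta$. In the same way, \eqref{eq:GU} gives $y_n\le t_n+K\sqrt{t_n}$. This proves \eqref{eq:thr}.

\emph{Step 2: there is no nearby point.} Put $\omega(d)=t_n/(t_n+d^2)+t_n^{-1/2}$. The fourth-moment bound $\Prob_t[|Y-t|\ge d]\le4t^2/d^4$, together with \eqref{eq:thr} and \eqref{eq:GL}, gives
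\begin{equation}\label{eq:Glow}
G(t)\ge\log t_n-K\omega(t-t_n),\qquad t_n\le t\le t_n^+ .
\end{equation}
Hence, for a large constant $K_1$, we have $F'(t)>0$ whenever $t_n+K_1\sqrt{t_n}\le t\le\min\{\e^{\gamma/2}t_n,t_n^+\}$.

Now let $t_n\le t\le t_n+K_1\sqrt{t_n}$. By \eqref{eq:up} and \eqref{eq:down}, $\log m$ rises by at least $\gamma/2$ within a bounded distance of $y_n$. By \eqref{eq:thr} and Stirling's formula, each count in that window has $\Prob_t$-probability at least $c/\sqrt{t_n}$. All increments of $\log m$ are nonnegative, so \eqref{eq:F2} gives $F''(t)\ge c/\sqrt{t_n}-1/t_n>0$. Since $F(t_n)=F'(t_n)=0$, we conclude that $t_{n+1}>\e^{\gamma/2}t_n$ if $t_{n+1}$ exists.

\emph{Step 3: the next point.} If $t_{n+1}$ exists, we may now use \eqref{eq:GU} and \eqref{eq:ylow} with $j=n+1$. They give
\[
G(t)\le\log t_n+K\omega(t_n^+-t),\qquad t_n\le t\le t_n^+ .
\]
If it does not exist, the same bound holds because $m\le t_n$. With \eqref{eq:Glow}, we get $\int_{t_n}^{t_n^+}|G(t)-\log t_n|\,\dd t\le K\sqrt{t_n}$. Integrating \eqref{eq:F1} proves \eqref{eq:profile}.

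For $\rho\ge\e^{\gamma/2}$, concavity shows that $\Psi(\rho)$ has the sign of $r-\rho$ and that $|\Psi(\rho)|\ge c|\rho-r|$. The last claims now follow from $F(t_{n+1})=0$ and $F(\sfB)\ge0$, respectively.
\end{proof}

It remains to produce one wide gap far from the origin. From here until Section~\ref{sec:peak}, we take $\sfA=\infty$.

\subsection{An Upper Bound on the Slack}
With $W$ as in Lemma~\ref{lem:W}, define
\[
R(s)=\e^{-c_0-1}\,\E[(\e^{-\gamma}W)^s],\quad s\ge0,\qquad g(y)=\log\frac{M(y)}{R(y)},\quad y\in\mathbb N_0 .
\]
The formula for the moments of $W$ gives
\begin{equation}\label{eq:R}
\log\frac{R(y)}{y!}=-\gamma y+O(\log(y+2)),\qquad\log\frac{R(y+1)}{R(y)}=\psi(y+1)-\gamma .
\end{equation}
In particular, $|g(y)|\le K(y+1)$. By \eqref{eq:S} and \eqref{eq:F0},
\begin{equation}\label{eq:Xi}
\Xi(t):=\e^tF(t)=\sum_{y\ge0}g(y)\frac{t^y}{y!}-S(t).
\end{equation}
We apply Lemma~\ref{lem:rolle} twice, first in the output variable and then in the input variable.

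\begin{lemma}\label{lem:out}
Let $n\ge1$. Let $\widetilde M(y)=\sum_jq_j\tau_j^y$ be finite for all $y\ge0$, where $q_j\ge0$ and $0\le\tau_0<\tau_1<\cdots$. Suppose that $\widetilde M-R$ has the strict signs $+,-,\dots,+$ at $2n+1$ increasing nonnegative integers, the last of which is $\theta$. Then $\widetilde M_{<n}(y)\le R(y)$ for all $y\ge\theta$. In particular, $q_j>0$ for some $j\ge n$.
\end{lemma}
\begin{proof}
In Lemma~\ref{lem:rolle}, take $J=(0,\infty)$, $\phi=\widetilde M-R$ and $\Phi=\widetilde M_{\ge n}$. Use the operator $\prod(\partial_s-\log\tau_j)^2$, where the product is over $j<n$ with $\tau_j>0$. It annihilates $\widetilde M_{<n}$ on $J$. It maps $R$ to a nonnegative function, because $R$ is a positive mixture of exponentials.

If $\tau_0>0$, the operator has order $2n$, and $\phi$ has $2n$ zeros in $(0,\theta)$. If $\tau_0=0$, it has order $2n-2$, and the last $2n-1$ of the given integers supply that many zeros. Hence $\phi\le\Phi$ on $[\theta,\infty)$, which is the first claim. The second follows because $\widetilde M(\theta)>R(\theta)$.
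\end{proof}

Let $\theta_1$ be the first $y\ge0$ with $g(y)>0$, let $\theta_2$ be the first later $y$ with $g(y)<0$, and continue alternately.

\begin{lemma}\label{lem:key}
All the $\theta_i$ are finite. If $n\ge2$ and $F$ has at least $2n$ zeros in $(0,t]$, then
\begin{equation}\label{eq:key}
F(t)\le\E_t\bigl[g(Y)^+\mathbf 1_{Y\ge\theta_{2n+1}}\bigr]\le\E_t\bigl[\log(1+\Lambda_n(Y))\bigr].
\end{equation}
In particular, \eqref{eq:key} holds for all $t\ge t_n$.
\end{lemma}
\begin{proof}
Let $D=t\,\dd/\dd t$. If $\theta_1,\dots,\theta_k$ are finite, put $\mathcal L_k=\prod_{i\le k}(\theta_i-D)$. The functions $S_j(t)=(-t)^jS^{(j)}(t)$ are positive, and
\[
(\theta-D)S_j=(\theta-j)S_j+S_{j+1}.
\]
Since $\theta_i\ge i-1$, induction shows that $\mathcal L_kS$ is $S_k$ plus a nonnegative combination of $S_0,\dots,S_{k-1}$. So $\mathcal L_kS>0$. Next, $\mathcal L_k$ multiplies $t^y$ by $\prod_{i\le k}(\theta_i-y)$, and by construction
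\[
g(y)\prod_{i\le k}(\theta_i-y)\le0\qquad\text{for }y<\theta_{k+1}.
\]
If $\theta_{k+1}$ were infinite, \eqref{eq:Xi} would give $\mathcal L_k\Xi<0$ on $(0,\infty)$. By Rolle's theorem, $\Xi$ would have at most $k$ positive zeros, contrary to Lemma~\ref{lem:kkt}.

Now take $k=2n$ and $\Phi=\sum_{y\ge\theta_{2n+1}}g(y)^+t^y/y!$. The same sign relations give $\prod_{i\le2n}(D-\theta_i)(\Xi-\Phi)\le0$. Lemma~\ref{lem:rolle}, in the variable $s=\log t$, yields the first inequality in \eqref{eq:key}. For $y\ge\theta_{2n+1}$, Lemma~\ref{lem:out} gives $R(y)\ge M_{<n}(y)$. Hence $g(y)^+\le\log(1+\Lambda_n(y))$, which yields the second inequality. Finally, each of $t_1,\dots,t_n$ is at least a double zero of $F$.
\end{proof}

Since $M(y)\le y!$ and $M_{<n}(y)\ge p_1\e^{-t_1}t_1^y$, we have, uniformly in $n\ge2$,
\begin{equation}\label{eq:oddscrude}
\log(1+\Lambda_n(y))\le K(y+1)^2 .
\end{equation}

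\begin{lemma}\label{lem:decay}
For each $\epsilon>0$ there is $c>0$ such that, for all large $n$ and all $t\ge t_n$,
\[
G((1+\epsilon)t)\le\log t_n-\epsilon\quad\Longrightarrow\quad F(t)\le\e^{-ct}.
\]
\end{lemma}
\begin{proof}
Let $y'=\lceil(1+2\epsilon/3)t\rceil$. By \eqref{eq:sandwich}, $m(y')\le\e^{-\epsilon/2}t_n$. For $y\le(1+\epsilon/3)t$,
\[
\frac{\Lambda_n(y)}{1+\Lambda_n(y)}=\frac{M_{\ge n}(y)}{M(y)}\le t_n^{\,y-y'}\frac{M(y')}{M(y)}\le\Bigl(\frac{m(y')}{t_n}\Bigr)^{y'-y}\le\e^{-\epsilon^2t/6}.
\]
Larger counts contribute $O(\e^{-ct})$ to the right side of \eqref{eq:key}, by \eqref{eq:oddscrude} and the Chernoff bound.
\end{proof}

The next lemma works in the opposite direction.

\begin{lemma}\label{lem:nodecay}
It is impossible that both $g(y)=o(y)$ and $F(t)=O(\e^{-ct})$ for some $c>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:nodecay}.
\end{proof}

\subsection{Proof of the Geometric Law in \eqref{eq:loc}}
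We claim that $\limsup_n\rho_n>\e^\gamma$. Assume instead that $\limsup_n\rho_n\le\e^\gamma$.

We first show that $F(t)=o(t)$. Otherwise, there is $\delta>0$ such that $F(t)\ge\delta t$ for arbitrarily large $t$. Let $t\in(t_n,t_{n+1})$ be such a point, and let $\epsilon>0$ be small in terms of $\delta$. Since $|F'|\le K$, we have $F\ge\delta t/2$ on $[t,(1+\epsilon)t]$, and so $(1+\epsilon)t<t_{n+1}$. The mean value theorem gives $s\in((1+\epsilon)t,t_{n+1})$ with $F'(s)\le-\delta t/(2t_{n+1})\le-2\epsilon$. By \eqref{eq:F1} and our assumption,
\[
G((1+\epsilon)t)\le G(s)\le\log t_{n+1}-\gamma-2\epsilon\le\log t_n-2\epsilon+o(1).
\]
Lemma~\ref{lem:decay} then gives $F(t)\le\e^{-ct}$, which contradicts $F(t)\ge\delta t$.

Since $F'(t)+\log t$ is nondecreasing, we have $\epsilon t(F'(t)-\epsilon)\le F((1+\epsilon)t)-F(t)=o(t)$ for every $\epsilon>0$. The corresponding bound on $[t/(1+\epsilon),t]$ then shows that $F'(t)\to0$. Hence
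\begin{equation}\label{eq:dense}
G(t)=\log t-\gamma+o(1),\qquad m(y)\sim\e^{-\gamma}y,
\end{equation}
where the second relation uses \eqref{eq:sandwich}. By \eqref{eq:R}, $g(y+1)-g(y)\to0$, so $g(y)=o(y)$.

Next, $\rho_n\to1$. Indeed, $y_n\to\infty$ by \eqref{eq:ratio}. So for every fixed integer $d\ge2$, the relations \eqref{eq:up}, \eqref{eq:down} and \eqref{eq:dense} give
\[
\log\rho_n-2\rho_n^{2-d}\le\log\frac{m(y_n+d)}{m(y_n-d)}\to0 .
\]
Taking $d$ large excludes any subsequence on which $\rho_n$ stays away from $1$.

By \eqref{eq:dense}, Lemma~\ref{lem:decay} with $\epsilon=\gamma/3$ now applies to every $t\in[t_n,t_{n+1}]$ with $n$ large. So $F(t)=O(\e^{-ct})$. This contradicts Lemma~\ref{lem:nodecay} and proves the claim.

Choose $\eta>0$ such that $\e^{\gamma+\eta}<r$ and $\rho_n\ge\e^{\gamma+\eta}$ infinitely often. At a large such index, Lemma~\ref{lem:prop} gives $\rho_{n+1}=r+O(t_n^{-1/2})\ge\e^{\gamma+\eta}$. By induction, the conclusions of that lemma hold for \emph{all} large $n$. The $t_n$ therefore grow geometrically, and $\sum_{j\ge n}|\log(\rho_{j+1}/r)|=O(t_n^{-1/2})$. So $t_n/r^n$ converges to some $\kappa>0$ with error $O(r^{-n/2})$. Since $x_n=t_n-\lambda$, this proves \eqref{eq:loc}.

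\subsection{Proof of \eqref{eq:prob} and \eqref{eq:map}}
By \eqref{eq:thr}, the thresholds $y_{n-1}$ and $y_{n+1}$ are at distance at least $ct_n$ from $t_n$. So \eqref{eq:up} and \eqref{eq:down} show that
\[
\log(m(Y)/t_n)+\mathbf 1_{Y<y_n}\log r\to0
\]
in $\Prob_{t_n}$-probability. By \eqref{eq:L2}, the convergence also holds in mean. Since $G(t_n)=\log t_n-\gamma$, we get the first limit below, and the central limit theorem gives the second:
\begin{equation}\label{eq:zeta}
\Prob_{t_n}[Y<y_n]\to\frac\gamma{\log r},\qquad\frac{y_n-t_n}{\sqrt{t_n}}\to\zeta .
\end{equation}

Let $\pi_n(y)=p_n\e^{-t_n}t_n^y/M(y)$ be the posterior probability of $t_n$. Fix $0<\delta<1-1/r$ and let $|y-t_n|\le\delta t_n$. Both $1/\Lambda_{n-1}(y)$ and $\Lambda_{n+1}(y)$ are $O(\e^{-ct_n})$, so $\pi_{n-1}(y)+\pi_n(y)=1-O(\e^{-ct_n})$. The ratio $\pi_n(y)/\pi_{n-1}(y)$ is proportional to $\rho_n^y$. The definition of $y_n$ therefore gives
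\begin{equation}\label{eq:post}
\frac{\pi_n(y)}{\pi_{n-1}(y)}=\rho_n^{\,y-y_n+O(1)},\qquad-\log\pi_n(y)=(y_n-y)^+\log\rho_n+O(1).
\end{equation}
Together with \eqref{eq:zeta}, this proves \eqref{eq:map}.

As observed in \cite{dbs} for the amplitude constraint, the condition $F(t_n)=0$ can be written as
\begin{equation}\label{eq:pn}
\log p_n=-c_0-\gamma t_n+\E_{t_n}[\log\pi_n(Y)].
\end{equation}
We have $p_n\ge\pi_n(y_n)P_{Y^\star}(y_n)\ge\e^{-Kt_n}$, so $0\le-\log\pi_n(y)\le Kt_n+\log y!$ for all $y$. Counts with $|y-t_n|>\delta t_n$ thus contribute $o(1)$ to \eqref{eq:pn}. Let $Z$ be standard normal. By \eqref{eq:zeta}, \eqref{eq:post} and the central limit theorem,
\[
-t_n^{-1/2}\,\E_{t_n}[\log\pi_n(Y)]\to\E[(\zeta-Z)^+]\log r=\alpha .
\]
This proves \eqref{eq:prob}.

\subsection{Proof of the Capacity Loss in \eqref{eq:CN}}
Let $X_N$ be $X^\star$ conditioned on $\{x_0,\dots,x_{N-1}\}$, with output $Y_N$. Then $0\le\sfP-\E[X_N]\le\sum_{j\ge N}p_jx_j$ and $P_{Y_N}\le P_{Y^\star}/(1-\sum_{j\ge N}p_j)$. By \eqref{eq:pn}, $p_j\le K\e^{-\gamma x_j}$. So \eqref{eq:dual} and \eqref{eq:loc} give
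\begin{equation}\label{eq:trunc}
C(\sfP)-I(X_N;Y_N)\le Kx_N\e^{-\gamma x_N}.
\end{equation}
This is the upper bound in \eqref{eq:CN}.

For the lower bound, we exhibit more sign changes of $g$ than $N$ points can reproduce. Write $P_{Y^\star}(y)=p_n\Prob_{t_n}[Y=y]/\pi_n(y)$. For integers $y=t_n+v\sqrt{t_n}$ with $v$ bounded, \eqref{eq:prob}, \eqref{eq:R} and \eqref{eq:post} give
\[
g(y)/\sqrt{t_n}=\gamma v-\alpha+(\zeta-v)^+\log r+o(1).
\]
Recall that $\alpha>\gamma\zeta$, and put $y_n'=\lceil t_n+(1+\alpha/\gamma)\sqrt{t_n}\rceil$. For all large $n$,
\[
y_n<y_n'<y_{n+1},\qquad-K\sqrt{t_n}\le g(y_n)\le-1,\qquad g(y_n')\ge1 .
\]
Also, $\theta_{2n+1}<y_{n+1}$ for large $n$. Otherwise, since $y_{n+1}\sim rt_n$ and $r>\e^\gamma$, the first bound in \eqref{eq:key} would make $F(\e^\gamma t_n)$ exponentially small. This would contradict \eqref{eq:profile}.

Fix one large $n$. For $N>n$, the function $g$ has the signs $+,-,\dots,+$ at the $2N+1$ integers
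\[
\theta_1<\dots<\theta_{2n+1}<y_{n+1}<y_{n+1}'<\dots<y_N<y_N' .
\]
At each of them, $|g(y)|\ge c$ and, by \eqref{eq:R}, $P_{Y^\star}(y)\ge\exp(-\gamma t_N-K\sqrt{t_N})$.

Let $X$ be any admissible input with at most $N$ values. By Lemma~\ref{lem:out}, $y!P_Y(y)-R(y)$ cannot have all of these signs. So $|\log(P_Y(y)/P_{Y^\star}(y))|\ge c$ at one of the listed integers. Relative entropy dominates the squared Hellinger distance, so \eqref{eq:dual} gives
\[
C(\sfP)-I(X;Y)\ge\Bigl(\sqrt{P_Y(y)}-\sqrt{P_{Y^\star}(y)}\Bigr)^2\ge c\exp\bigl(-\gamma t_N-K\sqrt{t_N}\bigr).
\]
With \eqref{eq:loc}, this proves \eqref{eq:CN}.

\subsection{Proof of the Support Size in \eqref{eq:count} and the Plateaus in \eqref{eq:plateau}}\label{sec:peak}
A superscript $\sfA$ now marks the quantities for a large finite amplitude. Unmarked quantities refer to $\sfA=\infty$.

\emph{Step 1: the two slacks are close.} Use \eqref{eq:trunc} with the first $N$ for which $x_N>\sfA$. With \eqref{eq:dual}, it gives
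\[
\sfD(P^\sfA_{Y^\star}\|P_{Y^\star})\le C(\sfP)-C(\sfA,\sfP)\le\e^{-\gamma\sfA/2}.
\]
Put $h=\log(P^\sfA_{Y^\star}/P_{Y^\star})$. Since $P_{Y^\star}(y)\ge\e^{-K(y+1)}$, the Hellinger bound gives $\epsilon\in(0,1)$ such that $|h(y)|\le\e^{-c\sfA}$ for $y\le3\epsilon\sfA$. In particular, $M^\sfA(0)\to M(0)$ and $m^\sfA(0)\to m(0)$. Then \eqref{eq:crude} gives $|h(y)|\le K(y+1)^2$ for all $y$. Hence $\E_t[h(Y)]$ and its first two derivatives are $O(\e^{-c\sfA})$ on $[0,\epsilon\sfA]$. Now
\[
F^\sfA(t)-F(t)=C(\sfA,\sfP)-C(\sfP)+(\gamma^\sfA-\gamma)(t-\lambda-\sfP)+\E_t[h(Y)].
\]
The left side vanishes at $t=\lambda$, so $\gamma^\sfA-\gamma=O(\e^{-c\sfA})$. It follows that $F^\sfA-F$ and its first two derivatives are $O(\e^{-c\sfA})$ on $(0,\epsilon\sfA]$. It also follows that one $K_0$ serves for all large $\sfA$, and that $r^\sfA$ may be replaced by $r$ in Lemma~\ref{lem:prop}.

\emph{Step 2: the zeros of $F$ are nondegenerate.} We claim that the only zeros of $F$ in $(\lambda,\infty)$ are the $t_n$, and that $F''(t_n)>0$. Every zero there has even multiplicity. So if the claim fails, $F$ has $2n+2$ zeros in $(0,t_n]$ for all large $n$. Lemma~\ref{lem:key} then gives $F(t)\le\E_t[\log(1+\Lambda_{n+1}(Y))]$ at $t=\e^\gamma t_n$. The right side tends to zero, by \eqref{eq:oddscrude} and the geometric decay of $\Lambda_{n+1}$ below $y_{n+1}\sim rt_n$. The left side tends to infinity by \eqref{eq:profile}. This proves the claim. In addition, $G\ge\log m(0)$ and $m(0)>\lambda$, so $F'\ge\gamma$ just to the right of $\lambda$.

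\emph{Step 3: the mass points match.} The laws of $X^\star_\sfA$ are tight, and every weak limit has output $P_{Y^\star}$. So they converge to the law of $X^\star$. Hence every fixed neighborhood of a given $t_n$ eventually contains some $t_j^\sfA$. By Steps 1 and 2, the nonnegative function $F^\sfA$ has at most one zero in a small such neighborhood within $[\lambda,\sfB]$. On any fixed bounded part of $[\lambda,\sfB]$, it eventually has no other zeros. Therefore $t_n^\sfA\to t_n$ for each fixed $n$.

Let $L$ be the largest index of a mass point of $X_\sfA^\star$. Fix a large $n_0$. For large $\sfA$, Lemma~\ref{lem:prop} applies at $n_0$, and then at every later mass point below $\sfB$. It gives
\begin{equation}\label{eq:recA}
t_{n+1}^\sfA=rt_n^\sfA+O\Bigl(\sqrt{t_n^\sfA}\Bigr)\quad(n_0\le n<L),\qquad t_L^\sfA\le\sfB\le rt_L^\sfA+K\sqrt{t_L^\sfA}.
\end{equation}
The sequence $t_n$ obeys the same recursion, so
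\begin{equation}\label{eq:match}
\frac{t_n^\sfA}{t_n}=\frac{t_j^\sfA}{t_j}\bigl(1+O(t_j^{-1/2})\bigr),\qquad n_0\le j\le n\le L .
\end{equation}
By \eqref{eq:profile} at the indices $j-1$ and $j$, there is $\delta\in(0,1)$ such that, for large $j$,
\[
F(t)\ge c|t-t_j|-K\sqrt{t_j}\qquad\text{whenever }|t/t_j-1|\le\delta .
\]
If $n_0$ and then $\sfA$ are large, \eqref{eq:match} with $j=n_0$ puts all the ratios $t_n^\sfA/t_n$, $n\ge n_0$, within $\delta$ of $1$. If $2t_j\le\epsilon\sfA$, Step 1 gives $F(t_j^\sfA)=O(\e^{-c\sfA})$, and hence $t_j^\sfA=t_j+O(\sqrt{t_j})$. For the remaining indices $n\le L$, use \eqref{eq:match} with the largest such $j$; both $t_j$ and $t_n$ are then of order $\sfA$. We conclude that
\begin{equation}\label{eq:close}
t_n^\sfA=t_n+O(r^{n/2}),\qquad0\le n\le L .
\end{equation}

\emph{Step 4: counting.} By \eqref{eq:recA} and \eqref{eq:close}, there is a constant $K_2$ such that
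\[
x_L-K_2\sqrt{x_L}\le\sfA\le x_{L+1}+K_2\sqrt{x_{L+1}}.
\]
The support has $L+1$ points, so \eqref{eq:loc} gives \eqref{eq:count}. If $K$ in \eqref{eq:plateau} is large enough, these inequalities force $L=N-1$ throughout that range. By \eqref{eq:close}, the optimal input for the right endpoint of the range then has all its mass strictly below the left endpoint. It is therefore admissible, and hence optimal, for every $\sfA$ in the range. Uniqueness completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Conclusion}\label{sec:concl}
At every power and dark current, the optimal constellation of the power-constrained Poisson channel is asymptotically a geometric progression, and the slope of the capacity determines its ratio. This law fixes the support size under a large amplitude constraint and the rate at which finite constellations approach capacity.

The following questions remain open.
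\begin{itemize}
\item The first wide gap is obtained by contradiction. A quantitative form of Lemma~\ref{lem:nodecay} would show where the geometric regime begins, and would help to estimate $\kappa$.
\item When $\sfP$ grows with $\sfA$, the support size must pass from the logarithmic law \eqref{eq:count} to the $\sfA^{2/3}$ law of \cite{fanP}. Our results do not describe this crossover.
\item Consider the unit-noise Gaussian channel with a nonnegative input and a mean constraint. The informal balance behind \eqref{eq:r} suggests an asymptotically arithmetic support with spacing $2C'(\sfP)$. We have not proved this.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:W}}\label{app:W}
Let $V_1,V_2,\dots$ be independent, where $V_j$ is the sum of a $\mathcal P(1)$ number of independent exponential variables with mean $1/j$. Then $V_j$ has mean $1/j$ and variance $2/j^2$, and $\E[\e^{-zV_j}]=\e^{-z/(j+z)}$. So $\sum_j(1/j-V_j)$ converges almost surely. Put
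\[
\log W=\psi(1)-1+\sum_{j\ge1}(1/j-V_j).
\]
The moment formula follows from $\psi(z+1)-\psi(1)=\sum_{j\ge1}\bigl(\frac1j-\frac1{j+z}\bigr)$. Passing to the limit is justified because the moments of order $2\re z$ of the partial products are bounded.

Stirling's expansions give, uniformly on $\re z\ge1$,
\[
\E[W^z]=\sqrt{\e/(2\pi)}\;\Gamma(z+\tfrac12)\bigl(1+O(1/|z|)\bigr).
\]
This is integrable on vertical lines. So $W$ has a density, given by Mellin inversion on any line $\re z\ge1$. For large $t$, use the line $\re z=t$. Since $\Gamma(z+\frac12)$ is the Mellin transform of $t^{1/2}\e^{-t}$,
\[
tf_W(t)=\sqrt{\e/(2\pi)}\,t^{1/2}\e^{-t}+O\Bigl(t^{-t-1}\int_{\mathbb R}|\Gamma(t+\tfrac12+i\tau)|\,\dd\tau\Bigr).
\]
For $a\ge2$,
\[
\frac{|\Gamma(a+i\tau)|}{\Gamma(a)}=\prod_{j\ge0}\Bigl(1+\frac{\tau^2}{(a+j)^2}\Bigr)^{-1/2}\le\Bigl(1+\frac{\tau^2}{4a^2}\Bigr)^{-a/2},
\]
and the right side has integral $O(\sqrt a)$. The error term is therefore $O(t^{-1/2}\e^{-t})$, which proves the asymptotics of $f_W$.

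Identity \eqref{eq:S} is a form of one used in \cite{cr}. Let $E_1(t)=\int_t^\infty\e^{-v}v^{-1}\dd v$. Then $\E_t[\psi(Y+1)]=\log t+E_1(t)$, because both sides have derivative $(1-\e^{-t})/t$ and limit $\psi(1)$ at $0$. Since $y\psi(y+1)=y\psi(y)+1$ for $y\ge1$,
\[
\E_t[Y\psi(Y+1)]=t\log t+tE_1(t)+1-\e^{-t}.
\]
Finally, $1-t\e^tE_1(t)=1-\int_0^\infty t\e^{-v}(t+v)^{-1}\dd v=S(t)$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:nodecay}}\label{app:nodecay}
Assume both properties. Put $b=\e^\gamma>1$ and
\[
w=\limsup_{y\to\infty}|g(y)|^{1/y}\le1,\qquad\xi=\max\Bigl\{0,\ \limsup_{t\to\infty}\frac{\log\Xi(t)}t\Bigr\}<1 .
\]
We show that $g$ decays exponentially, that this forces the mass points to be dense, and that $\Xi$ cannot vanish at so many points.

Let $u(y)=b^y(M(y)-R(y))/y!$. By \eqref{eq:R} and $g(y)=o(y)$, we have $u(y)=g(y)\e^{o(y)}$. So $u(y)g(y)\ge0$. The series
\[
U(z)=\sum_yu(y)z^y,\qquad V(z)=\sum_yg(y)z^y,\qquad H(z)=\sum_yu(y)g(y)z^y
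\]
have radii of convergence $1/w$, $1/w$ and $1/w^2$, respectively. Define the nonnegative measures
\[
\nu=\sum_np_n\e^{(b-1)t_n}\delta_{t_n},\qquad\nu_0(\dd t)=\e^{-c_0-1}\,b\,\e^{bt}f_W(bt)\,\dd t .
\]
By Lemma~\ref{lem:W}, the density of $\nu_0$ is asymptotic to $c_1t^{-1/2}$ for some $c_1>0$. Summing under the integral gives
\begin{equation}\label{eq:U}
U(z)=\int\e^{b(z-1)t}\,(\nu-\nu_0)(\dd t),\qquad|z|<1 .
\end{equation}
The two integrals converge separately for $0<z<1$, because $b^yM(y)/y!$ and $b^yR(y)/y!$ are $\e^{o(y)}$. So \eqref{eq:U} continues $U$ analytically to $\re z<1$. Similarly, \eqref{eq:Xi} gives
\[
V(z)=\frac1z\int_0^\infty\e^{-t/z}\bigl(\Xi(t)+S(t)\bigr)\dd t
\]
for small $z>0$. Since $0<S\le1$, this continues $V$ to $\re(1/z)>\xi$. Thus $U$ and $V$ are analytic on
\[
\Omega_U=\{|z|<1/w\}\cup\{\re z<1\},\qquad\Omega_V=\{|z|<1/w\}\cup\{\re(1/z)>\xi\},
\]
respectively. Both domains are star-shaped about $0$.

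\paragraph{Step 1: $w^2\le\xi$.}
We use the contour argument behind Hadamard's multiplication theorem. Suppose that $w^2>\xi$, and choose $a\in(\xi/w,w)$. On the circle $z=\e^{i\varphi}/w$, the arc $\cos\varphi\le a$ lies in $\Omega_U$, and the arc $\cos\varphi\ge a$ lies in $\Omega_V$. So for small $\epsilon>0$, every point of the contour
\[
z(\varphi)=w^{-1}\exp\bigl(i\varphi-\epsilon(\cos\varphi-a)\bigr),\qquad0\le\varphi\le2\pi,
\]
satisfies $z\in\Omega_U$ and $w^{-2}/z\in\Omega_V$. The function
\[
x\mapsto\frac1{2\pi i}\oint U(z)V(x/z)\frac{\dd z}z
\]
is then analytic near the segment $[0,w^{-2}]$, and it equals $H(x)$ for small $x$. This contradicts Pringsheim's theorem. Hence $w^2\le\xi<1$.

\paragraph{Step 2: the gaps are short.}
Put $k=b\sqrt{1-w^2}/w$, with $k=\infty$ if $w=0$, and fix $\Delta>2\pi/k$. We claim that $(s-\Delta/2,s+\Delta/2)$ contains some $t_n$ for all large $s$. This is an instance of the principle that a spectral gap forces oscillation \cite{en}. A test function of the form below is also used in \cite{fanG}.

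Choose a real even function $\phi$ whose Fourier transform is smooth and compactly supported in $(-k/2,k/2)$, and for which $\int t^2\phi^2<(\Delta/2)^2\int\phi^2$. This is possible by Plancherel's theorem, since the infimum of $\int|\hat\phi'|^2/\int|\hat\phi|^2$ is $(\pi/k)^2$. Let $\chi(t)=(\Delta^2/4-t^2)\phi(t)^2$. This is a Schwartz function with $\int\chi>0$, and $\chi(t)\le0$ for $|t|\ge\Delta/2$. Also, $\chi(t)=\int\hat\chi(\tau)\e^{i\tau t}\dd\tau$ with $\hat\chi$ smooth and compactly supported in $(-k,k)$. By \eqref{eq:U}, for $\epsilon>0$,
\[
\int\chi(t-s)\e^{-\epsilon t}(\nu-\nu_0)(\dd t)=\int\hat\chi(\tau)\e^{-i\tau s}\,U\Bigl(1+\frac{i\tau-\epsilon}b\Bigr)\dd\tau .
\]
For $|\tau|<k$ we have $|1+i\tau/b|<1/w$. So the right side has a limit as $\epsilon\downarrow0$, and integration by parts shows that the limit is $O(1/s)$. If the interval contains no $t_n$, the limit of the left side is at most
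\[
-\int\chi(t-s)\,\nu_0(\dd t)=-(c_1+o(1))\,s^{-1/2}\int\chi .
\]
These estimates are incompatible for large $s$, which proves the claim.

\paragraph{Step 3: there are too many zeros.}
Formula \eqref{eq:Xi} extends $\Xi$ analytically to $\re z>0$ and continuously to $\re z\ge0$, where $|S(z)|\le1$. On this half-plane, $\Xi(z)=O(\e^{(w+\epsilon)|z|})$ for every $\epsilon>0$. Also, $\Xi$ is not identically zero, since $F''(t)\to-\infty$ as $t\downarrow0$. If $w=0$, Step 2 contradicts Carleman's theorem applied to $\Xi(z+1)$.

So let $0<w<1$. Then $\xi\ge w^2>0$. Put $\vartheta=\arccos w$ and $v=w\sqrt{1-w^2}$. On the ray $\arg z=\vartheta$,
\[
\xi\re z+v\im z=|z|\bigl(\xi w+w(1-w^2)\bigr)\ge w|z| .
\]
Hence, for every $\epsilon>0$, the function $\Xi(z)\e^{-(\xi+\epsilon)z+ivz}$ is bounded on both sides of the sector $0\le\arg z\le\vartheta$. By the Phragm\'en--Lindel\"of theorem and conjugate symmetry,
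\[
\log|\Xi(z)|\le(\xi+\epsilon)\re z+v|\im z|+O(1),\qquad|\arg z|\le\vartheta .
\]
Let $s\to\infty$ along a sequence with $\log\Xi(s)=(\xi+o(1))s$, and put $\beta=\frac12\sin\vartheta$. Each $t_n$ with $n\ge1$ is at least a double zero of $\Xi$. By Step 2, there are at least $4d/\Delta-2$ zeros within distance $d\le\beta s$ of $s$. Jensen's formula on the disc $|z-s|\le\beta s$ gives
\[
\frac{4\beta s}\Delta-O(\log s)\le\epsilon s+\frac{2v\beta s}\pi+o(s).
\]
Divide by $s$, and then let $\epsilon\downarrow0$ and $\Delta\downarrow2\pi/k$. We obtain $k\le v$, that is, $b\le w^2$. This is impossible, since $w<1<b$.\hfill$\square$

\end{document}
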